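\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Cplx}{\mathcal C}
\newcommand{\Pt}{\mathcal P}
\newcommand{\IRR}{\textup{IRR}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We extend fast Fourier transforms from inverse semigroups to all finite semigroups $S$ whose complex algebra is semisimple. On every such semigroup the Fourier transform and its inverse can be computed in $O(|S|^{3/2+\epsilon})$ operations, and the exponent $3/2$ is optimal. Semisimplicity cannot be weakened to regularity: the worst-case cost for regular semigroups is of order $|S|^2/\log|S|$. We also bound the cost for an arbitrary finite semigroup in terms of the radical of its algebra.
\end{abstract}

\title[FFTs for Semigroups with Semisimple Algebras]{Fast Fourier Transforms for Finite Semigroups with Semisimple Algebras}
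\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S$ be a finite semigroup and let $f=\sum_{s\in S}f(s)s$ be an element of its algebra $\C S$. The {\em Fourier transform} of $f$ is the list of matrices
\[
\rho(f)=\sum_{s\in S}f(s)\rho(s),
\]
where $\rho$ runs over a complete set of inequivalent irreducible representations. It is a change of basis exactly when $\C S$ is semisimple. This holds for groups and inverse semigroups. It also holds for many semigroups whose idempotents do not commute, such as the monoid of all $n\times n$ matrices over a finite field \cite{Kovacs,OP}.

Write $\Cplx(S)$ for the number of operations needed to compute the transform, for the best choice of representations. Direct evaluation gives $\Cplx(S)\le|S|^2$. Known improvements include:
\begin{itemize}
\item $O(|S|^{\omega/2+\epsilon})$ for all groups, where $\omega$ is the exponent of matrix multiplication \cite{Umans},
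\item $O(|S|\log^c|S|)$ for the rook monoid and its wreath products \cite{Mal10}, and
\item $O(m|S|)$ for a lattice with $m$ join-irreducibles, under the meet operation \cite{BHKKNP}.
\end{itemize}
Other lattices are treated in \cite{KKW}, and semisimple algebras with suitable chains of subalgebras in \cite{MRW}.

The main theorem of Malandro \cite{Mal10} states that if $S$ is an inverse semigroup, then
\begin{equation}\label{EqMal}
\Cplx(S)\le\Cplx(\zeta_S)+\sum_{k=0}^n r_k^2\,\Cplx(G_k).
\end{equation}
Here the $k$th $\mathcal D$-class has $r_k$ idempotents and maximal subgroup $G_k$, and $\zeta_S$ is the zeta transform of the natural partial order. A companion bound for inversion appears in \cite{Mal15}. The term $\Cplx(\zeta_S)$ is not estimated in general in \cite{Mal10}, where going beyond inverse semigroups is named as a further challenge.

We extend (\ref{EqMal}) to every semigroup on which the Fourier transform is invertible, and we determine the optimal exponent for this class. We prove the following theorems.

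\begin{thma}[Theorems \ref{ThmReduce} and \ref{ThmMain}]
Let $S$ be a finite semigroup with $\C S$ semisimple. Then \textup{(\ref{EqMal})} holds, with $r_k$ counting $\mathcal R$-classes and $\zeta_S$ as in Definition \ref{DefZeta}. For every $\epsilon>0$, the map $\zeta_S$, the Fourier transform and the inverse Fourier transform can each be computed in $O(|S|^{3/2+\epsilon})$ operations. The implied constant depends only on $\epsilon$.
\end{thma}

\begin{thma}[Theorem \ref{ThmAll}]
If $S$ is any finite semigroup and the radical of $\C S$ has dimension $\varrho$, then $\Cplx(S)=O(|S|^{8/5}+\varrho|S|)$ and $\Cplx(S)=O(|S|^2/\log|S|)$.
\end{thma}

\begin{thma}[Theorem \ref{ThmLower}]
For large $N$ and $0\le\varrho\le N$, some regular semigroup $S$ of order at most $N$, with radical of dimension at most $\varrho$, has $\Cplx(S)=\Omega((N^{3/2}+\varrho N)/\log N)$.
\end{thma}

Thus in the first theorem the exponent cannot be lowered and the hypothesis cannot be removed. No conjecture about $\omega$ is assumed. The idea of cutting a poset into blocks at elements with many comparable elements comes from the lattice data structures of Talamo and Vocca \cite{TV} and Munro, Sandlund and Sinnamon \cite{MSS}.

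The paper is organized as follows. Section \ref{SecSemi} describes the principal right ideals of $S$. Section \ref{SecFourier} fixes the model of computation and extends (\ref{EqMal}). Section \ref{SecGeneral} gives a general way to reduce a zeta transform to a sparser one, and Section \ref{SecFFT} iterates it to obtain the FFT. Section \ref{SecAll} treats arbitrary semigroups and lower bounds. Section \ref{SecFuture} states what remains open.

\section{Semigroups with Semisimple Algebras}\label{SecSemi}

We use the standard theory of Green's relations \cite[Chapters 2 and 3]{CP}. Put $N=|S|$. The $\mathcal D$-classes $D_0,\ldots,D_n$ are ordered by inclusion of the ideals they generate. We number them so that $D_j<D_k$ implies $j<k$. Finite semigroups are {\em stable}: $st\mathrel{\mathcal D}s$ implies $st\mathrel{\mathcal R}s$, and $st\mathrel{\mathcal D}t$ implies $st\mathrel{\mathcal L}t$.

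Suppose that $S$ is regular. We call the principal right ideals $sS$ {\em points}, and order them by inclusion. The generators of a point $x$ form an $\mathcal R$-class $R(x)$. Let $\Pt_k$ be the set of points generated by elements of $D_k$, and put $r_k=|\Pt_k|$. By stability, if $v<x$ with $v\in\Pt_j$ and $x\in\Pt_k$, then $D_j<D_k$.

Fix an idempotent $e_k\in D_k$, with maximal subgroup $G_k$, and put $x_k=e_kS$. For $x\in\Pt_k$ choose $p_x\in R(x)$ with $p_x\mathrel{\mathcal L}e_k$. Choose representatives $q_i\in R(x_k)$ of the $\mathcal L$-classes of $D_k$. Every element of $D_k$ is uniquely $p_xgq_i$ with $g\in G_k$. The {\em sandwich matrix} $P_k$ has $(i,x)$ entry $q_ip_x$ if this product lies in $G_k$, and $0$ otherwise. In the latter case the product lies strictly below $D_k$.

\begin{thm}[Munn; see {\cite[Section 5.2]{CP}}]
The algebra $\C S$ is semisimple if and only if $S$ is regular and every $P_k$ is square and invertible over $\C G_k$.
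\end{thm}

From here through Section \ref{SecFFT}, $\C S$ is semisimple. Every $\mathcal R$-class and $\mathcal L$-class of $D_k$ then has size
\[
w_k=r_k|G_k|,\qquad\text{so that}\qquad |D_k|=r_kw_k\quad\text{and}\quad r_k\le\sqrt N.
\]

If $u\mathrel{\mathcal L}e_k$, then left multiplication by $u$ is a bijection from $x_k$ to $uS$. It commutes with right multiplication and preserves $\mathcal L$-classes. It therefore induces an order isomorphism $v\mapsto uv$ from the points below $x_k$ to the points below $uS$, which preserves each $\Pt_j$. We call this a {\em translation}. In particular,
\[
\nu_{kj}=|\{v\in\Pt_j:v\le x\}|
\]
is the same for all $x\in\Pt_k$.

The next theorem takes the place of the semilattice of idempotents of an inverse semigroup.

\begin{thm}\label{ThmJoin}
A minimal upper bound of two points is their least upper bound.
\end{thm}

\begin{proof}
Let $eS$ be a minimal upper bound of $y$ and $v$, and let $fS$ be any upper bound, with $e\in D_k$ and $f$ idempotent. Let $T$ be the semigroup of all $t$ such that $tc=c$ for every $c\in y\cup v$. It contains $e$ and $f$. For $t\in T$, the point $etS\le eS$ contains $y$ and $v$, so it equals $eS$. Hence every element of $T$ lies in or above $D_k$. In particular $fe\in D_k$.

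Suppose that $feS\ne eS$. The trivial representation of $G_k$ turns $P_k$ into an invertible $0$--$1$ matrix, whose columns must be distinct. So we can write $\{e,fe\}=\{a,a'\}$ and find $i$ with $q_ia\in D_k$ and $q_ia'\notin D_k$. By stability $a=pq_ia$ for some $p$. For $c\in y\cup v$ we get $pq_ia'c=pq_iac=c$. Thus $pq_ia'$ belongs to $T$ and lies strictly below $D_k$, a contradiction. Therefore $eS=feS\le fS$.
\end{proof}

We write $y\vee v$ for this bound when it exists. Translations preserve minimal upper bounds, so they preserve $\vee$. For $y\le x$ let $\phi(x,y)$ be the sum of $|R(v)|$ over the points $v$ with $y\vee v=x$. This is invariant under translation, and
\begin{equation}\label{EqPhi}
\sum_{x\ge y}\phi(x,y)\le N\qquad\text{for every point }y.
\end{equation}

\section{Fourier Transforms for Semigroups with Semisimple Algebras}\label{SecFourier}

An {\em operation} forms $a+cb$, where $c$ is a precomputed complex constant and each of $a,b$ is an input, an earlier result, or $0$. A {\em program} is a sequence of operations. A matrix is {\em fixed} if it does not depend on the input. For a group $G$, let $\IRR(G)$ be a complete set of inequivalent irreducible representations $\theta$, of dimensions $d_\theta$.

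We use two published results. First, the Fourier transform on any finite group $G$, in any bases, costs $O(|G|^{\omega/2+\epsilon})$ operations \cite{Umans}, and so does its inverse \cite[Corollary 13.40]{BCS}. We need only the bound $O(|G|^{3/2})$.

Second, let $\langle a,b,c\rangle$ be the cost of multiplying an $a\times b$ matrix by a $b\times c$ matrix, one of them fixed. Le Gall and Urrutia \cite{LGU} prove the bounds $\omega(1)<2.373$, $\omega(0.31389)=2$ and $\omega(1.5)<2.797$ on the rectangular exponents. Their algorithms are bilinear, and the three dimensions may be permuted. Hence
\begin{equation}\label{EqMM}
\begin{gathered}
\langle h,h,h\rangle=O(h^{2.4}),\qquad
\langle\lceil h^{0.3}\rceil,h,h\rangle=O(h^{2+\epsilon}),\\
\langle h,h,\lceil h^{1.5}\rceil\rangle=O(h^{2.8}).
\end{gathered}
\end{equation}
Products of other shapes are cut into blocks of these shapes.

\begin{defn}\label{DefZeta}
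The {\em Sch\"utzenberger representation} $\Lambda_k:\C S\to M_{r_k}(\C G_k)$ has rows and columns indexed by $\Pt_k$. The $(x,v)$ entry of $\Lambda_k(s)$ is $g$ if $sp_v=p_xg$ with $g\in G_k$, and is $0$ if there is no such $g$. The {\em zeta transform} is $\zeta_S=\bigoplus_k\Lambda_k$.
\end{defn}

In an inverse semigroup, $sp_v=p_xg$ means $s\ge p_xgp_v^{-1}$, so this is the zeta transform of \cite{Mal10}. In general $\Lambda_k(s)$ has at most $r_k$ nonzero entries, and its row $x$ vanishes unless $x\le sS$.

The restriction $\Phi_k$ of $\Lambda_k$ to the span $\C D_k$ of $D_k$ sends $p_xgq_i$ to $gE_{x,i}P_k$, where $E_{x,i}$ is a matrix unit. It is therefore a linear bijection.

\begin{thm}\label{ThmReduce}
The inequality \textup{(\ref{EqMal})} holds whenever $\C S$ is semisimple.
\end{thm}

\begin{proof}
The homomorphism $\zeta_S$ is block triangular with diagonal blocks $\Phi_k$, so it is an isomorphism. The irreducible representations of $S$ thus arise by applying each $\theta\in\IRR(G_k)$ to the $r_k^2$ entries of $\Lambda_k$.
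\end{proof}

We record three lemmas for later use.

\begin{lem}\label{LemProd}
Let $C$ and $M$ be matrices over $\C G_j$ of size at most $r_j\times r_j$, with $C$ fixed. Their product costs $O(|D_j|\sqrt{w_j})$ operations. If $C$ has $h$ nonzero rows, then $CM$ costs $O(h|D_j|^{3/2}/r_j)$ operations. In particular, $\Phi_j$ and $\Phi_j^{-1}$ cost $O(|D_j|^{3/2})$.
\end{lem}

\begin{proof}
Transform the entries of $M$, multiply the matrices $\theta(C)$ and $\theta(M)$ for each $\theta$, and transform back. The transforms cost $O(r_j^2|G_j|^{3/2})$. By (\ref{EqMM}) the products cost $O(\sum_\theta(r_jd_\theta)^{2.4})$, where $r_jd_\theta\le w_j$ and $\sum_\theta(r_jd_\theta)^2=|D_j|$. For the second bound, multiply naively at cost $\sum_\theta hr_j^2d_\theta^3\le hr_j^2|G_j|^{3/2}$.
\end{proof}

\begin{lem}\label{LemSparse}
For $s\in D_k$, the element $\Phi_j^{-1}\Lambda_j(s)$ has at most $\nu_{kj}^2|G_j|$ terms.
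\end{lem}

\begin{proof}
Put $A=M_{r_j}(\C G_j)=\Lambda_j(\C D_j)$. Regularity gives $sD_j\cap D_j=sS\cap D_j$, and $\Lambda_j$ vanishes strictly below $D_j$. Therefore
\[
\Lambda_j(s)A=\Phi_j(\C[sS\cap D_j]),\qquad\text{and dually}\qquad A\Lambda_j(s)=\Phi_j(\C[Ss\cap D_j]).
\]
Both spaces contain $\Lambda_j(s)$. They have equal dimension, because $A$ is a direct sum of matrix algebras. So $Ss\cap D_j$ consists of $\nu_{kj}$ $\mathcal L$-classes, and $sS\cap Ss\cap D_j$ has $\nu_{kj}^2|G_j|$ elements.
\end{proof}

The inputs and outputs of our maps fall into blocks indexed by $0,\ldots,n$. Call a program {\em triangular} if no output in block $j$ is derived, through any chain of operations, from an input in a block $k<j$. Compositions of triangular programs are triangular.

\begin{lem}\label{LemInv}
If a map $T$ with diagonal blocks $\Phi_j$ has a triangular program of length $L$, then $T^{-1}$ has a triangular program of length $2L+O(N^{3/2})$.
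\end{lem}

\begin{proof}
Define the level of an operation as the least block of an input from which it is derived. Given $Tf$, we find the blocks $f_n,\ldots,f_0$ in turn. Suppose that all operations of level greater than $j$ have been run. Run those of level $j$ with $0$ in place of $f_j$. Subtract the resulting block $j$ of the output from that of $Tf$, and apply $\Phi_j^{-1}$ to obtain $f_j$. Then run the operations of level $j$ again, using $f_j$.
\end{proof}

\section{Sparser Zeta Transforms---A General Approach}\label{SecGeneral}

\subsection{Truncating the Groupoid Basis}

In the next lemma we allow $y=\emptyset$, with the convention $\emptyset\vee v=v$.

\begin{lem}\label{LemZ}
For each point $y\le x_k$, and for $y=\emptyset$, there is $z_{k,y}\in\C[e_kSe_k]$ such that:
\begin{enumerate}
\item $z_{k,y}-e_k$ is a combination of elements $t$ with $y\subseteq tS\subsetneq x_k$;
\item $z_{k,y}\,c=0$ whenever $c$ belongs to a point $v\le x_k$ with $y\vee v\ne x_k$.
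\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the union of the classes strictly below $D_k$. The ideal $\C I$ of the semisimple algebra $\C S$ has an identity $\iota$, which is $0$ if $I$ is empty. Put $\lfloor e_k\rfloor=e_k-e_k\iota e_k$. Then $\lfloor e_k\rfloor\,\C I=0$.

Let $\tau:\C S\to\C S$ be the linear map that keeps the elements fixing $y$ pointwise on the left and deletes the others. Then $z_{k,y}=\tau(\lfloor e_k\rfloor)$ satisfies (1).

For (2), write $y\vee v=fS$ with $f$ idempotent. Then $f\in I$. Since $f$ fixes $y$ pointwise, an element $t$ does so if and only if $tf$ does. Hence $z_{k,y}f=\tau(\lfloor e_k\rfloor f)=0$. Finally, $c=fc$.
\end{proof}

\noindent{\bf Remark:} For inverse semigroups, $\lfloor e_k\rfloor$ belongs to Steinberg's groupoid basis \cite{Steinberg06}. For semilattices, (2) is Weisner's theorem on the M\"obius function.

\subsection{Partial Zeta Transforms}

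\begin{defn}
A {\em cell partition} $\Pi$ is a partition of the points into convex sets, called cells. (Convex means that a cell containing $v$ and $x$ contains all points between them.) The {\em partial zeta transform} $\zeta_\Pi$ is the linear map sending $s\in S$ to $\zeta_S(s)$ with all rows outside the cell of $sS$ replaced by zero.
\end{defn}

Fix $\Pi$ and a finite sequence of points. The {\em base} $b(x)$ of a point $x$ is the first term of the sequence that is $\le x$, or $\emptyset$ if there is none. Clearly
\begin{equation}\label{EqBase}
b(x)\subseteq v\subseteq x\quad\text{implies}\quad b(v)=b(x).
\end{equation}
So the fibers of $b$ are convex. Their common refinement with $\Pi$ is a cell partition $\Pi^*$. Making each point $x$ with $b(x)=x$ into a cell of its own removes only least elements from cells. This gives another cell partition $\Pi'$.

For each $k$ fix representatives of the $G_k$-orbits on the points below $x_k$. For $x\in\Pt_k$ choose $u_x\in p_xG_k$ so that $b(x)=u_xy_x$, where $y_x$ is one of these representatives or $\emptyset$. Each element of $R(x)$ is uniquely $u_xt$ with $t\in R(x_k)$. Define a linear map $Z$ on $\C S$ by
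\[
Z(u_xt)=u_x\,z_{k,y_x}\,t.
\]
For $s\in S$, let $W(s)$ be $\zeta_S(Z(s))$ with the rows outside the $\Pi$-cell of $sS$ replaced by zero. Define $W^*(s)$ in the same way from $\Pi^*$, and extend both maps linearly.

\begin{thm}\label{ThmFactor}
The maps $W$ and $W^*$ are block triangular with diagonal blocks $\Phi_k$, and
\[
\zeta_\Pi=W\,(W^*)^{-1}\,\zeta_{\Pi^*}.
\]
\end{thm}

\begin{proof}
Let $s=u_xt$. A term $t'$ of $z_{k,y_x}$ contributes the element $u_xt't$, which generates the point $u_x(t'S)$. So $Z(s)-s$ is a combination of elements whose points $v$ satisfy $b(x)\subseteq v\subsetneq x$. This gives the first assertion.

Let $B$ be the $\Pi$-cell of $x$, and let $Z_0(s)$ consist of the terms of $Z(s)$ whose points lie in $B$. By (\ref{EqBase}) these points lie in the $\Pi^*$-cell of $x$. By convexity no point of $B$ lies below the point of a discarded term, so the discarded terms contribute nothing to the rows in $B$. Hence $W=\zeta_\Pi Z_0$ and $W^*=\zeta_{\Pi^*}Z_0$. The map $Z_0$ is unitriangular, and the formula follows.
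\end{proof}

The advantage of $W$ and $W^*$ is that they factor through few rows. For $x\in\Pt_k$ and $j\ne k$ put
\[
V_j(x)=\{v\in\Pt_j:y_x\vee v=x_k\}.
\]
This set is empty if $b(x)=\emptyset$. Write the input as $f=\sum_xu_xf_x$, with $f_x\in\C R(x_k)$ for $x\in\Pt_k$. Let $M_{x,j}$ consist of the rows of $\Lambda_j(f_x)$ indexed by $V_j(x)$. Let $C_{x,j}$ consist of the corresponding columns of the fixed matrix $\Lambda_j(u_xz_{k,y_x})$. Then
\begin{equation}\label{EqRows}
\Lambda_j\big(Z(u_xf_x)\big)=C_{x,j}M_{x,j}.
\end{equation}
Indeed, row $v$ of $\Lambda_j(f_x)$ vanishes unless $v\le x_k$. For $v\le x_k$ outside $V_j(x)$, column $v$ of $\Lambda_j(u_xz_{k,y_x})$ vanishes by Lemma \ref{LemZ}.

\section{An FFT with Exponent $3/2$}\label{SecFFT}

\subsection{Choosing the Bases}

Say that $(k,j)$ is {\em linked} in $\Pi$ if some cell contains points $v<x$ with $v\in\Pt_j$ and $x\in\Pt_k$. Only pairs linked in $\Pi$ contribute off-diagonal blocks to $\zeta_\Pi$, $W$ and $W^*$.

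\begin{defn}
For $\lambda\ge1$, the cell partition $\Pi$ is {\em $\lambda$-sparse} if for every $j$
\begin{equation}\label{EqSparse}
\sum_{k:\,(k,j)\text{ linked}}|D_k|\min(1,\nu_{kj}/\lambda)\le r_j\sqrt N.
\end{equation}
\end{defn}

A {\em batch} in $\Pt_j$ is a sequence of $\lceil r_j/\lambda\rceil$ points of $\Pt_j$, with repetitions allowed.

\begin{lem}\label{LemGreedy}
For every $\Pi$ and $\lambda\ge1$ there is a concatenation of batches, of total length at most $4\sqrt N(1+\ln N)/\lambda$, for which $\Pi'$ is $\lambda$-sparse.
\end{lem}

\begin{proof}
We append batches one at a time. Call a point {\em free} if it contains no point chosen so far, and let $\xi_k$ count the free points in $\Pt_k$. Call $j$ {\em heavy} if (\ref{EqSparse}) fails for $\Pi$ when the sum is restricted to those $k$ with $\xi_k>0$. Otherwise call $j$ {\em light}. A light index stays light.

While heavy indices exist, take one with $D_j$ maximal. Put $m=\lceil r_j/\lambda\rceil$ and choose $m$ points of $\Pt_j$ independently and uniformly. A given point of $\Pt_k$ contains one of them with probability
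\[
1-(1-\nu_{kj}/r_j)^m\ge\frac12\min(1,m\nu_{kj}/r_j)\ge\frac{m\lambda}{4r_j}\min(1,\nu_{kj}/\lambda).
\]
The last inequality is clear if $m\nu_{kj}\le r_j$. Otherwise $m\ge2$, and it follows from $m\lambda<2r_j$.

Consider the potential $\sum_k|D_k|\sum_{i=1}^{\xi_k}1/i$, which starts at no more than $N(1+\ln N)$. When a fraction $\alpha$ of the free points of $\Pt_k$ cease to be free, the $k$th term drops by at least $\alpha|D_k|$. As $j$ is heavy, the expected total drop is at least $m\lambda\sqrt N/4$. Append a batch that achieves this drop. The process ends within the stated length.

Now let $(k,j)$ be linked in $\Pi'$ through $v<x$. It is then linked in $\Pi$. We claim that at some moment $j$ was light and $x$ was free. If $b(x)=\emptyset$, this holds at the end. Otherwise $b(x)=b(v)<v$, so $D_j$ is strictly above the class of $b(x)$. By maximality, the claim holds just before the first batch containing $b(x)$. Thus $\xi_k>0$ at the first moment when $j$ was light. This is true for all such $k$, so (\ref{EqSparse}) holds for $\Pi'$.
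\end{proof}

\subsection{The Cost of One Reduction}

In this subsection $\Pi$ is $2\lambda$-sparse, the bases come from Lemma \ref{LemGreedy}, and ``linked'' refers to $\Pi$. Logarithmic factors are absorbed into $N^\epsilon$. Put $\beta_{kj}=|D_k|\,w_j\min(1,\nu_{kj}/\lambda)$. Sparseness gives
\begin{equation}\label{EqBudget}
\sum_{(k,j)\text{ linked}}\beta_{kj}\le\sum_j2w_jr_j\sqrt N=2N^{3/2}.
\end{equation}
Call a linked pair {\em wide} if $\nu_{kj}|G_j|\ge\lambda$, and {\em narrow} otherwise. Then
\begin{equation}\label{EqWide}
\beta_{kj}\ge|D_k|r_j\ \text{ for wide pairs},\qquad
\beta_{kj}=|D_k|w_j\nu_{kj}/\lambda\ \text{ for narrow pairs}.
\end{equation}

A matrix $M$ over $\C G_j$ is {\em available} if we have computed either its coefficients, or matrices $Q_\theta\,\theta(M)$ for all $\theta\in\IRR(G_j)$, with each $Q_\theta$ fixed and invertible.

\begin{lem}\label{LemRows}
The matrices $M_{x,j}$, for all linked $(k,j)$ and all $x\in\Pt_k$, can be made available in $O(N^{3/2+\epsilon})$ operations. Each is derived only from block $k$ of $f$.
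\end{lem}

\begin{proof}
We begin with a procedure that treats $\xi$ points of $\Pt_k$ together. Let $H$ be a subgroup of $G_k$ and let $V$ be an $H$-invariant set of points strictly below $x_k$. Put
\[
\mu=w_k/|H|,\qquad\Delta=\sum_{v\in V}|R(v)|.
\]
For $a\in\C R(x_k)$, let $M_j(a)$ consist of the rows of $\Lambda_j(a)$ indexed by $V\cap\Pt_j$. For $g\in H$ and $v\le x_k$, column $v$ of $\Lambda_j(g)$ has its only nonzero entry in row $gv$. Hence the principal submatrices $\pi_j(g)$ of $\Lambda_j(g)$ on $V\cap\Pt_j$ form a representation of $H$, and $M_j(ga)=\pi_j(g)M_j(a)$.

Choose $Q_\theta$ to conjugate $\theta\circ\pi_j$ into a direct sum of members of $\IRR(H)$. Cut the matrices $Q_\theta\,\theta(M_j(a))$, for all $j$ and $\theta$, into the corresponding horizontal strips. Place the strips belonging to $\eta\in\IRR(H)$ side by side. This gives a $d_\eta\times c_\eta$ matrix $\Psi_\eta(a)$, where
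\[
\Psi_\eta(ga)=\eta(g)\Psi_\eta(a),\qquad\sum_\eta d_\eta c_\eta=\Delta.
\]
The group $H$ acts freely on $R(x_k)$, with orbit representatives $t_1,\ldots,t_\mu$. If $a=\sum_ia_it_i$ with $a_i\in\C H$, then $\Psi_\eta(a)=\sum_i\eta(a_i)\Psi_\eta(t_i)$. So we can make all $M_j(a)$ available for $\xi$ inputs $a$ using $\xi\mu$ Fourier transforms on $H$ and
\begin{equation}\label{EqBatch}
\sum_\eta\langle\xi d_\eta,\mu d_\eta,c_\eta\rangle
\end{equation}
further operations. The transforms cost $O(\xi w_k\sqrt N)$. Each $f_x$ will enter the procedure at most once, so they cost $O(N^{3/2})$ in all.

\smallskip
{\em Case 1: $w_k^{0.7}\le\lambda$.} Sort the points $x\in\Pt_k$ with $b(x)\ne\emptyset$ into families, according to $y_x$ and the first batch containing $b(x)$. Consider a family of $\xi$ points with $y_x=y$. Apply the procedure with
\[
H=\{g\in G_k:gy=y\},\qquad V=\{v<x_k:y\vee v=x_k\}.
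\]
Then $M_j(f_x)=M_{x,j}$ and $\Delta+w_k=\phi(x_k,y)$. Put $h=\mu d_\eta$. Since $h\le w_k$, we have $h^{0.7}\le\lambda$. By (\ref{EqMM}) the term of (\ref{EqBatch}) for $\eta$ is at most a constant times
\[
(\xi d_\eta h^{-0.3}+1)(c_\eta/h+1)h^{2+\epsilon}\le N^\epsilon(\lambda\xi+\mu)\,d_\eta(c_\eta+\mu d_\eta).
\]
Summing over $\eta$ gives $O(N^\epsilon(\lambda\xi+\mu)\phi(x_k,y))$.

Now fix a batch of $m$ points in $\Pt_i$, and sum over its families, for all $k$ in this case. By (\ref{EqPhi}),
\[
\sum\xi\,\phi(x_k,y)=\sum_x\phi(x,b(x))\le mN.
\]
Next, $\mu=r_k[G_k:H]$ is the number of pairs $(x,p_xgy)$ with $x\in\Pt_k$ and $g\in G_k$. On each such pair $\phi$ takes the value $\phi(x_k,y)$. Different families of the batch give disjoint sets of pairs, and all second coordinates lie in $\Pt_i$. So (\ref{EqPhi}) also gives
\[
\sum\mu\,\phi(x_k,y)\le r_iN\le\lambda mN.
\]
The batch therefore costs $O(\lambda mN^{1+\epsilon})$. By Lemma \ref{LemGreedy} the total is $O(N^{3/2+\epsilon})$.

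\smallskip
{\em Case 2: $w_k^{0.7}>\lambda$.} For a wide pair $(k,j)$ we evaluate all the $\Lambda_j(f_x)$ directly, in at most $|D_k|r_j\le\beta_{kj}$ operations.

For the narrow pairs, apply the procedure to all of $\Pt_k$ with $H=G_k$. Let $V$ consist of all points below $x_k$ in those $\Pt_j$ for which $(k,j)$ is narrow. Then $\xi=\mu=r_k$ and $\Delta=\sum\nu_{kj}w_j$, summed over these $j$. With $h=r_kd_\eta\le w_k$, the term of (\ref{EqBatch}) for $\eta$ is $O(h^{1.3}c_\eta+h^{2.8})$ by (\ref{EqMM}). So (\ref{EqBatch}) is
\[
O(r_kw_k^{0.3}\Delta+|D_k|^{3/2}).
\]

We next remove the factors $Q_\theta$. Each has size $\nu_{kj}d_\theta\le\lambda$ and multiplies a matrix with $r_jd_\theta\ge\nu_{kj}d_\theta$ columns. Multiplication by $Q_\theta^{-1}$ thus costs $O(\lambda^{0.4})$ per entry. There are $r_k\Delta$ entries, and $\lambda^{0.4}\le w_k^{0.3}$, so this stays within the last bound. We then obtain each $\theta(M_{x,j})$ by selecting rows.

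Finally, $w_k^{0.3}\le w_k/\lambda$, so $r_kw_k^{0.3}\Delta$ is at most the sum of $\beta_{kj}$ over the narrow pairs $(k,j)$. By (\ref{EqBudget}), Case 2 costs $O(N^{3/2})$ in all.
\end{proof}

Call $j$ {\em small} if $w_j\le\lambda^2$, and {\em large} otherwise.

\begin{lem}\label{LemW}
There are triangular programs of length $O(N^{3/2+\epsilon})$ for $W^*$ and for the small output blocks of $W$.
\end{lem}

\begin{proof}
The diagonal blocks cost $O(N^{3/2})$. Apply Lemma \ref{LemRows}, and fix an index $j$ and a base $b\ne\emptyset$. Stack the matrices $M_{x,j}$ with $b(x)=b$, $x\in\Pt_k$ and $(k,j)$ linked into one matrix $M$. Its rows are indexed by pairs $(x,v)$ with $v\in V_j(x)$. The map $(x,v)\mapsto u_xv\in\Pt_j$ is injective, because $x=b\vee u_xv$. Hence $M$ has at most $r_j$ rows.

By (\ref{EqRows}), these points $x$ contribute $CM$ to block $j$ of $Wf$ or $W^*f$. Here the fixed matrix $C$ consists of the $C_{x,j}$, each with its rows outside the relevant cell of $x$ replaced by zero. The method of Lemma \ref{LemProd} applies when the $M_{x,j}$ are merely available, since the factors $Q_\theta^{-1}$ can be absorbed into $\theta(C)$.

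For small $j$ the product costs $O(\lambda|D_j|)$. Summing over $j$ and over the bases gives $O(N^{3/2}\log N)$.

For large $j$ we need only $W^*$. The nonzero rows of $C$ are then indexed by points with base $b$. Over all $b$ there are at most $r_j$ such rows, so the second bound of Lemma \ref{LemProd} gives a total of $O(|D_j|^{3/2})$.

Linked pairs have $k>j$, so the programs are triangular.
\end{proof}

\begin{thm}\label{ThmStep}
If $\zeta_{\Pi'}$ has a triangular program of length $L$, then $\zeta_\Pi$ has one of length $L+O(N^{3/2+\epsilon})$.
\end{thm}

\begin{proof}
For $s\in S$, the values $\zeta_{\Pi^*}(s)$ and $\zeta_{\Pi'}(s)$ differ at most in the row $b(sS)$. This row has at most $\sqrt N$ nonzero entries, each a group element. So $\zeta_{\Pi^*}f$ costs at most $L+N^{3/2}$. Theorem \ref{ThmFactor}, with Lemmas \ref{LemW} and \ref{LemInv}, then yields the small blocks of $\zeta_\Pi f$.

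We compute each large block $j$ directly from $f$. The diagonal part costs $O(|D_j|^{3/2})$. A wide pair $(k,j)$ costs at most $|D_k|r_j\le\beta_{kj}$.

For the narrow pairs we accumulate the contributions in $\C D_j$ and apply $\Phi_j$ once. Replacing row $v$ by zero corresponds under $\Phi_j^{-1}$ to deleting the terms in $R(v)$. By Lemma \ref{LemSparse}, each $s\in D_k$ therefore costs at most
\[
\nu_{kj}^2|G_j|\le\nu_{kj}\lambda\le w_j\nu_{kj}/\lambda.
\]
By (\ref{EqWide}) the pair again costs at most $\beta_{kj}$. Now apply (\ref{EqBudget}).
\end{proof}

\subsection{The FFT}

\begin{thm}\label{ThmMain}
If $\C S$ is semisimple, then $\zeta_S$, the Fourier transform and its inverse can be computed in $O(|S|^{3/2+\epsilon})$ operations. This holds for every complete set of inequivalent irreducible representations.
\end{thm}

\begin{proof}
Let $2^t$ be the least power of two with $2^t\ge\sqrt N$. Since $\nu_{kj}\le r_j$, the partition with a single cell is $2^t$-sparse. Its partial zeta transform is $\zeta_S$. Apply Lemma \ref{LemGreedy} with $\lambda=2^{t-1},\ldots,2,1$ in turn. We arrive at a $1$-sparse partition. By (\ref{EqSparse}), direct evaluation of its partial zeta transform costs at most
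\[
\sum_jr_j\big(|D_j|+r_j\sqrt N\big)\le2N^{3/2}.
\]
After $t$ applications of Theorem \ref{ThmStep} we have a triangular program for $\zeta_S$ of length $O(N^{3/2+\epsilon})$. Lemma \ref{LemInv} gives one for $\zeta_S^{-1}$.

The group transforms in Theorem \ref{ThmReduce}, and their inverses, cost $O(N^{3/2})$. Passing to equivalent representations costs at most $2\sum_\rho d_\rho^3\le2N^{3/2}$.
\end{proof}

\noindent{\bf Remark:} It follows that two elements of $\C S$ can be convolved with $O(|S|^{3/2+\epsilon})$ complex additions and multiplications.

\section{FFTs for Arbitrary Finite Semigroups}\label{SecAll}

Now let $S$ be any semigroup of order $N$. The radical of $\C S$ is the kernel of the Fourier transform and has dimension $N-\sum_\rho d_\rho^2$.

\subsection{Upper Bounds}

We recall the Clifford--Munn--Ponizovskii theorem \cite[Chapter 5]{Steinberg16}. Let $D$ be a regular $\mathcal D$-class with maximal subgroup $G$. Let $c_D$ be the smaller of its numbers of $\mathcal R$-classes and $\mathcal L$-classes, so that $c_D^2|G|\le|D|$. Let $\Lambda_D$ be a Sch\"utzenberger representation, left or right, of size $c_D$. The matrix $\Lambda_D(s)$ has at most $c_D$ nonzero entries, and it is nonzero exactly when $s$ lies in or above $D$.

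Every irreducible representation $\rho$ has an {\em apex}: a regular class $D$ such that $\rho(s)\ne0$ exactly when $s$ lies in or above $D$. Those with apex $D$ correspond to the $\theta\in\IRR(G)$, and each is a composition factor of the corresponding $\theta\circ\Lambda_D$. Their values at $f$ can therefore be obtained from $\Lambda_D(f)$ in $O(|D|^{3/2})$ operations.

\begin{thm}\label{ThmAll}
If the radical of $\C S$ has dimension $\varrho$, then $\Cplx(S)=O(N^{8/5}+\varrho N)$. Also $\Cplx(S)=O(N^2/\log N)$.
\end{thm}

\begin{proof}
The map $\bigoplus_D\Lambda_D$ is given by a $0$--$1$ matrix of size at most $N\times N$. Split the inputs into groups of about $\frac12\log_2N$, and compute all subset sums within each group. This method of Lupanov \cite{Lupanov} gives the second bound.

For the first bound we maintain an ideal $I$, initially $S$. Call a regular class $D$ {\em heavy} if more than $c_DN^{3/5}$ elements of $I$ lie in or above it. While heavy classes exist, choose a maximal one $D$, let $B$ be the set of these elements, and replace $I$ by $I\setminus B$. The chosen classes satisfy $\sum c_D\le N^{2/5}$. On the final ideal, direct evaluation of all the $\Lambda_D$ costs at most $\sum c_D^2N^{3/5}\le N^{8/5}$.

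It remains to transform a function $f$ supported on one set $B$, removed from an ideal $I$. No class of $B$ other than $D$ was heavy at that time. So for $g\in\C B$ we can compute $\tau(g)$, for all irreducible $\tau$ with apex in $B$, in $O(|B|N^{3/5})$ operations. These $\tau$ are the irreducible representations of the algebra $A=\C I/\C[I\setminus B]$. The radical of $A$ has dimension $\varrho_B=|B|-\sum_\tau d_\tau^2$, and $\sum_B\varrho_B\le\varrho$.

Let $\sigma$ be $\Lambda_D$ composed with the trivial representation of $G$. The sum $\psi(s)$ of the entries of $\sigma(s)$ is positive on $B$. Put $g=f/\psi$, and let $\mathbf 1$ be the all-ones column. For every irreducible $\rho$ of $S$,
\[
\rho(f)=(\mathbf 1^{T}\otimes\mathrm{Id})\,(\sigma\otimes\rho)(g)\,(\mathbf 1\otimes\mathrm{Id}).
\]
Here $\sigma\otimes\rho$ vanishes on $I\setminus B$, so it is a representation of $A$. By Wedderburn's principal theorem, $A$ is the direct sum of a semisimple subalgebra and its radical. Write $g=g_0+g_1$ accordingly. Decomposing $\sigma\otimes\rho$ over the subalgebra gives
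\[
\rho(f)=\sum_iX_i\,\tau_i(g)\,Y_i+E_\rho(g_1),\qquad\sum_id_{\tau_i}\le c_Dd_\rho,
\]
with $X_i,Y_i$ fixed and $E_\rho$ linear.

The map $g\mapsto(E_\rho(g_1))_\rho$ has rank at most $\varrho_B$, so it costs $O(\varrho_BN)$. For each $\tau$, place side by side the $Y_i$ with $\tau_i=\tau$, from all $\rho$. If they have $n_\tau$ columns in all, then $\sum_\tau d_\tau n_\tau\le c_DN$. By (\ref{EqMM}) the products $\tau_i(g)Y_i$ cost
\[
O\Big(\sum_\tau d_\tau^{1.4}(n_\tau+d_\tau)\Big)=O(c_DN^{6/5}).
\]
Multiplying by the $X_i$ and adding costs $O(\sum_\rho c_Dd_\rho^{2.4})=O(c_DN^{6/5})$. Summing over the sets $B$ completes the proof.
\end{proof}

\subsection{Lower Bounds}

\begin{lem}\label{LemCount}
Among any $2^h$ distinct $0$--$1$ matrices of a common size at most $N\times N$, one requires $\Omega(h/\log N)-O(N)$ operations.
\end{lem}

\begin{proof}
We may assume that all have programs of length $L\le N^2$. Apart from the constants, there are at most $(L+N+1)^{2L+N}$ such programs. For each of these, the matrix entries are at most $N^2$ polynomials of degree at most $L$ in the $L$ constants. By \cite{RBG} they have at most $(1+N^2L)^L$ zero patterns. A $0$--$1$ matrix is determined by its zero pattern, so $h=O((L+N)\log N)$.
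\end{proof}

\begin{thm}\label{ThmLower}
For large $N$ and every integer $0\le\varrho\le N$, some regular semigroup $S$ of order at most $N$, with radical of dimension at most $\varrho$, has $\Cplx(S)=\Omega((N^{3/2}+\varrho N)/\log N)$.
\end{thm}

\begin{proof}
First let $\varrho\le\sqrt N$. We use the familiar construction of many lattices from a finite plane \cite{KL}. Choose a prime $q=\Theta(\sqrt N)$ with $2q^2+1\le N$. Keep any subset of the $q^3$ incidences between the elements of $\mathbb F_q^2$ and the $q^2$ nonvertical lines, and adjoin a least element. Two lines meet at most once, so we get a meet semilattice, whose algebra is semisimple. The indicators of the sets $\{s:s\ge a\}$ are its irreducible representations. Its Fourier matrix thus contains the chosen incidence matrix. Apply Lemma \ref{LemCount} with $h=q^3$.

Now let $\varrho>\sqrt N$. Put $\ell=\lfloor(N-1)/5\rfloor$ and $m=\min(\ell,\varrho)$. Let $T$ consist of the zero matrix and
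\[
a_\alpha=\begin{pmatrix}1&0\\ \alpha&0\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&\alpha\end{pmatrix}\qquad(\alpha=0,1).
\]
This semigroup spans $M_2(\C)$. It satisfies $a_\alpha a_{\alpha'}=a_\alpha$, and $ta_1t=t$ for all $t\in T$.

Let $M$ be an $\ell\times m$ $0$--$1$ matrix with ones on the diagonal and zeros above it. Let $S\subseteq T^\ell$ consist of the tuples with at most one nonzero coordinate, together with the $m$ distinct tuples $s_i=(a_{M_{1i}},\ldots,a_{M_{\ell i}})$. Since $s_is_{i'}=s_i$, this is a regular semigroup of order $4\ell+1+m\le N$.

The coordinate projections $\rho_1,\ldots,\rho_\ell$ are inequivalent irreducible representations. The trivial representation and the indicator of $\{s_1,\ldots,s_m\}$ are two more. So the radical has dimension at most $m-1$. The lower left entry of $\rho_j(\sum_if_is_i)$ is $\sum_iM_{ji}f_i$. Allowing for changes of basis, $M$ can therefore be applied in $\Cplx(S)+O(N)$ operations. There are at least $2^{m(\ell-1)/2}$ choices of $M$, and Lemma \ref{LemCount} finishes the proof.
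\end{proof}

In particular, the worst-case cost for regular semigroups of order at most $N$ is $\Theta(N^2/\log N)$, the same as for all semigroups.

\section{Future Directions}\label{SecFuture}

For semisimple algebras we have found the exponent, but not the exact order of growth, which lies between $N^{3/2}/\log N$ and $N^{3/2+\epsilon}$.

For a radical of dimension at most $\varrho$, our bounds give the worst-case cost $N^{o(1)}(N^{3/2}+\varrho N)$ when $\varrho=0$ and when $\varrho\ge N^{3/5}$. We have not proved this in the range between. The difficulty is that Theorem \ref{ThmJoin} and Lemma \ref{LemZ} both rely on semisimplicity.

Finally, our programs use precomputed constants and asymptotically fast matrix multiplication. It would be of interest to reach the exponent $3/2$ with ordinary matrix multiplication alone.

\end{document}
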